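\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Discrete Lichnerowicz inequalities for spherical cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cone}{\operatorname{cone}}

\newtheorem{theorem}{Theorem}
\newtheorem*{lich}{Lichnerowicz Inequality}
\newtheorem*{brunn}{Brunn--Minkowski Inequality}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
  We settle Izmestiev's discrete Lichnerowicz conjecture for Delaunay
  triangulations of spherical cone-manifolds with cone angles at most $2\pi$.
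  The problem was posed for two different quadratic forms. For the form that
  comes from a quermassintegral, we prove the conjecture in all dimensions and
  determine the case of equality. For the Hessian of the volume, we prove it in
  dimension three when the edge weights are positive. We show that it is false
  in dimension three without this assumption, and false in all higher
  dimensions even with it. The inequality is restored if the weights are taken
  from the intrinsic Voronoi diagram. The resulting Laplace operator has
  positive weights and satisfies the sharp bound $\lambda_1\geq n$ in every
  dimension~$n$. This last inequality extends to all Alexandrov spaces of
  curvature at least~$1$.
\end{abstract}

\section{Two quadratic forms of a spherical triangulation}
\label{s.forms}

Let $M$ be a \emph{triangulated spherical cone-manifold} of dimension
$n\geq2$. By this we mean a closed connected PL manifold with a simplicial
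triangulation $T$ whose simplices carry compatible spherical metrics. We always
assume that the cone angle around every $(n-2)$-simplex is at most $2\pi$. Let
$V$ and $E$ be the sets of vertices and edges, and let $\ell_{ij}$ be the length
of the edge $ij$.

The vertices of a simplex $\sigma$ are unit vectors $v_i$ which form a basis of
a Euclidean space $\R^\sigma$. For $h\in\R^V$, define $p_\sigma\in\R^\sigma$ by
$\langle p_\sigma,v_i\rangle=h_i$ for all $i\in\sigma$. If $\sigma$ is a facet
of $\tau$, let $\nu_{\sigma\tau}\in\R^\tau$ be its inner unit normal, and put
$h_{\sigma\tau}=\langle p_\tau,\nu_{\sigma\tau}\rangle$. Thus
$p_\tau=p_\sigma+h_{\sigma\tau}\nu_{\sigma\tau}$. We include the empty simplex,
which has dimension $-1$, and for which $p_\emptyset=0$ and
$h_{\emptyset i}=h_i$. Put $F_\sigma=1$ if $\dim\sigma=n$, and otherwise
\begin{equation}
  \label{e.F}
  F_\sigma(h)=\frac1k\sum_{\tau}h_{\sigma\tau}F_\tau(h),
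  \qquad k=n-\dim\sigma,
\end{equation}
where $\tau$ runs over the simplices that have $\sigma$ as a facet. Then
$F_\sigma$ is a homogeneous polynomial of degree $k$. We call $F=F_\emptyset$
the \emph{volume polynomial}.

Let $\tau$ be an $(n-1)$-simplex. Develop the two adjacent $n$-simplices
$\rho,\rho'$ into $\Sph^n$, and let $j$ be the vertex of $\rho'$ outside
$\tau$. Since $p_\rho-p_{\rho'}=F_\tau(h)\,\nu_{\tau\rho}$,
\begin{equation}
  \label{e.sign}
  F_\tau(h)\quad\text{has the same sign as}\quad h_j-\langle p_\rho,v_j\rangle.
\end{equation}
For $h=\one=(1,\dots,1)$, the set where $\langle p_\rho,\cdot\rangle>1$ is the
open circumscribed ball of $\rho$. So $T$ is a \emph{Delaunay triangulation} in
the usual local sense if and only if $F_\tau(\one)\geq0$ for all
$(n-1)$-simplices $\tau$. If these inequalities are strict, $T$ is
\emph{strictly Delaunay}.

Suppose for a moment that $M=\Sph^n$ and that $F_\tau(h)>0$ for all
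$(n-1)$-simplices. Then $T$ is the normal fan of the polytope with support
numbers $h_i$, and $F_\sigma(h)$ is the volume of the face dual to
$\sigma$~\cite[Sec.~5.1]{Sch}. Mixed volume theory attaches to these polytopes
the quadratic forms
\begin{equation*}
  W(f)=\sum_{\dim\sigma=n-2}|\sigma|\,F_\sigma(f)
  \qquad\text{and}\qquad
  Q(f)=D^2F(\one)(f,f).
\end{equation*}
Here $|\sigma|$ is the spherical volume of $\sigma$, which is $1$ for a vertex.
Up to a positive factor, $W$ is the quermassintegral of degree two. Both
formulas make sense for every $M$. We use the same letters for the associated
bilinear forms. By Lemma~\ref{l.derivative} below,
\begin{equation}
  \label{e.Q}
  Q(f)=n\sum_{i\in V}m_if_i^2-\sum_{ij\in E}c_{ij}(f_i-f_j)^2,
  \qquad m_i=F_i(\one),\quad c_{ij}=\frac{F_{ij}(\one)}{\sin\ell_{ij}}.
\end{equation}
For $n=2$ these are the weights of the spherical cotangent Laplacian of
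Izmestiev and Lam~\cite{IL}.

We say that a quadratic form $B$ on $\R^V$ has the \emph{Lichnerowicz property}
if
\begin{equation*}
  B(f,\one)=0\quad\Longrightarrow\quad B(f,f)\leq0.
\end{equation*}
When the weights in~\eqref{e.Q} are positive, $Q$ has this property exactly if
the first non-zero eigenvalue of the Laplace operator
\begin{equation}
  \label{e.Laplace}
  (\Delta f)_i=\frac1{m_i}\sum_jc_{ij}(f_i-f_j)
\end{equation}
satisfies $\lambda_1\geq n$. For Delaunay triangulations of the round sphere,
both $W$ and $Q$ have the Lichnerowicz property, by the Alexandrov--Fenchel
inequality. Izmestiev~\cite{Izm} proved the analogous statement for circles of
length at most $2\pi$. He proposed to extend it to Delaunay triangulations of
positively curved cone-metrics on spheres of any dimension. His paper contains
two versions of this problem:

\emph{1.~The quermassintegral form $W$ has the Lichnerowicz property.} This is
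the conjecture stated in~\cite[Sec.~5.3]{Izm}. It is noted there that the case
of surfaces follows by deforming the metric to the round one, and that such a
deformation seems difficult in higher dimensions.

\emph{2.~The volume Hessian $Q$ has the Lichnerowicz property.} This is the
formulation in~\cite[Sec.~1.4]{Izm}. For surfaces, $Q$ is the form whose
non-degeneracy underlies the proof of Alexandrov's theorem by Bobenko and
Izmestiev~\cite{BI}.

The two versions have different answers. The first is true for all $n$
(Theorem~\ref{t.W}). The second is true under a positivity condition, which for
$n=3$ just says that $c_{ij}>0$ (Theorem~\ref{t.Q}). In general it is false for
every $n\geq3$ (Theorem~\ref{t.counter}). But if $m_i$ and $c_{ij}$ are measured
on the actual Voronoi cells of $M$, rather than computed from~\eqref{e.F}, then
$\lambda_1\geq n$ holds in all dimensions (Theorem~\ref{t.Voronoi}).

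\section{The quermassintegral form}
\label{s.W}

In this section we identify $W$ with a finite element form. For convex bodies
this is a classical formula~\cite{Sch}. The point is that the singular set of
$M$ contributes no extra term. The conjecture then follows from a known
analytic inequality, and no deformation of the metric is needed.

Because its cone angles are at most $2\pi$, the space $M$ is an Alexandrov
space of curvature at least $1$~\cite{BGP}. Petrunin~\cite{Pet} and Zhang and
Zhu~\cite{ZZ} showed that such spaces satisfy the curvature-dimension condition
$CD(n-1,n)$. Lott and Villani~\cite{LV} derived the following from that
condition.

\begin{lich}
  Let $M$ be a compact Alexandrov space of dimension $n\geq2$ and curvature at
  least $1$. If $u:M\to\R$ is Lipschitz and $\int_Mu=0$, then
  \begin{equation*}
    q(u,u):=\int_M\big(nu^2-|\nabla u|^2\big)\leq0.
  \end{equation*}
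\end{lich}

For a circle of length at most $2\pi$, the same statement with $n=1$ is
Wirtinger's inequality.

For $f\in\R^V$, let $\hat f:M\to\R$ be the continuous function that equals
$\langle p_\rho(f),\cdot\rangle$ on each $n$-simplex $\rho$. We call $f$
\emph{linear} if $F_\tau(f)=0$ for all $(n-1)$-simplices $\tau$. This means
that $\hat f$ is given by a single linear function on any two adjacent
$n$-simplices, once they are developed into $\Sph^n$.

\begin{theorem}
  \label{t.W}
  Let $T$ be a Delaunay triangulation. Then $W(\one)>0$. If $W(f,\one)=0$, then
  $W(f)\leq0$, with equality if and only if $f$ is linear.
\end{theorem}

\begin{proof}
  The function $e=\hat\one$ is positive. Lemma~\ref{l.Green} below gives
  \begin{equation*}
    \sum_\tau F_\tau(\one)\,|\tau|=n\int_Me>0,
    \qquad
    q(e,e)=\sum_\tau F_\tau(\one)\int_\tau e.
  \end{equation*}
  The numbers $F_\tau(\one)$ are non-negative because $T$ is Delaunay. By the
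  first equation they do not all vanish. Hence $q(e,e)>0$, and so $W(\one)>0$
  by the same lemma.

  Suppose $W(f,\one)=0$, that is, $q(\hat f,e)=0$. Choose $t$ such that
  $u=\hat f-te$ has integral zero. Then
  \begin{equation*}
    0\geq q(u,u)=q(\hat f,\hat f)+t^2q(e,e),
  \end{equation*}
  and therefore $W(f)\leq0$.

  If $W(f)=0$, then $t=0$. Thus $\hat f$ is an isotropic vector in the space of
  Lipschitz functions with integral zero, on which $q$ is semidefinite. It is
  therefore $q$-orthogonal to this space. It is also $q$-orthogonal to the
  constants. So $q(\hat f,u)=0$ for every Lipschitz function $u$. Taking $u$
  supported near an interior point of $\tau$ in~\eqref{e.Green}, we get
  $F_\tau(f)=0$. The converse is immediate from~\eqref{e.Green}.
\end{proof}

\begin{lemma}
  \label{l.Green}
  Let $n\geq1$ and $f\in\R^V$. For every Lipschitz function $u$,
  \begin{equation}
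    \label{e.Green}
    q(\hat f,u)=\sum_{\dim\tau=n-1}F_\tau(f)\int_\tau u.
  \end{equation}
  Moreover, $q(\hat f,\hat f)=\frac{2}{n-1}W(f)$ if $n\geq2$, and
  $q(\hat f,\hat f)=2F(f)$ if $n=1$.
\end{lemma}

\begin{proof}
  On a $k$-simplex $\rho$ we have $\operatorname{div}\nabla\hat f=-k\hat f$.
  The inner normal derivative of $\hat f$ along a facet $\tau$ of $\rho$ is the
  constant $f_{\tau\rho}$. For $k=n$, Green's formula gives
  \begin{equation*}
    \int_\rho\big(n\hat fu-\langle\nabla\hat f,\nabla u\rangle\big)
    =\sum_{\tau}f_{\tau\rho}\int_\tau u.
  \end{equation*}
  Summing over $\rho$ yields~\eqref{e.Green}. Now put $u=\hat f$. If $n=1$, the
  right hand side of~\eqref{e.Green} is $\sum_if_iF_i(f)=2F(f)$. If $n\geq2$,
  the divergence theorem on $\tau$ gives
  $(n-1)\int_\tau\hat f=\sum_\sigma f_{\sigma\tau}|\sigma|$, where $\sigma$ runs
  over the facets of $\tau$. Insert this and use~\eqref{e.F} with $k=2$.
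\end{proof}

\begin{remark}
  Both proofs work simplex by simplex, so they also apply to triangulations
  with loops and multiple edges. Moreover, $\one$ may be replaced by any
  positive $h$ with $F_\tau(h)\geq0$ for all $(n-1)$-simplices. Thus
  Theorem~\ref{t.W} holds for weighted Delaunay triangulations as well.
\end{remark}

\section{The volume Hessian under a positivity condition}
\label{s.Q}

For $Q$ we use induction over links. The inductive step is the Bochner argument
by which Shenfeld and van Handel~\cite{SvH}, and Cordero-Erausquin, Klartag,
M\'erigot and Santambrogio~\cite{CKMS}, proved the Alexandrov--Fenchel
inequality. Related inductions are carried out for cone-surfaces in~\cite{BI}
and for fans in a vector space in~\cite{NOR}. The argument needs positive
support numbers. For a polytope one obtains them by a translation. On a
cone-manifold there are in general no translations, and this is the reason for
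condition~(ii).

\begin{theorem}
  \label{t.Q}
  Let $T$ be a Delaunay triangulation, and suppose that
  \begin{enumerate}\setlength{\itemsep}{0pt}
  \item[(i)] $F_\sigma(\one)>0$ for every $(n-2)$-simplex $\sigma$,
  \item[(ii)] every simplex of dimension at most $n-2$ contains its
    circumcenter in its relative interior.
  \end{enumerate}
  Then $Q$ has the Lichnerowicz property. In particular, this is so for every
  Delaunay triangulation if $n=2$, and for every Delaunay triangulation with
  positive edge weights $c_{ij}$ if $n=3$.
\end{theorem}

The link of a simplex $\sigma$ is again a triangulated spherical cone-manifold.
Its vertices are the vectors $\nu_{\sigma\tau}$, and $h$ induces the values
$h^\sigma=(h_{\sigma\tau})_\tau$ on them. For $\rho\supset\sigma$, the point
that $h^\sigma$ assigns to the corresponding simplex of the link is
$p_\rho-p_\sigma$. Hence $F_\sigma(h)$ is the volume polynomial of the link,
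evaluated at $h^\sigma$. For a vertex $i$ we have
\begin{equation}
  \label{e.link}
  h^i_j=\frac{h_j-h_i\cos\ell_{ij}}{\sin\ell_{ij}}.
\end{equation}
The next lemma is proved as for polytopes~\cite{Sch}.

\begin{lemma}
  \label{l.derivative}
  We have $\partial F/\partial h_i=F_i$. For $j\neq i$, the derivative
  $\partial F_i/\partial h_j$ equals $F_{ij}/\sin\ell_{ij}$ if $ij\in E$, and it
  vanishes otherwise. Formula~\eqref{e.Q} holds.
\end{lemma}

\begin{proof}
  The first statement is trivial in dimension $0$. Assume it for the links of
  the vertices. Then~\eqref{e.link} gives the second statement, and also
  $\partial F_i/\partial h_i=-\sum_jF_{ij}\cot\ell_{ij}$. In particular the
  $1$-form $\sum_iF_i\,dh_i$ is closed. Its coefficients are homogeneous of
  degree $n$, so it is the differential of $\frac1{n+1}\sum_ih_iF_i=F$. This
  completes the induction. Consequently
  \begin{equation*}
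    Q(f)=\sum_{ij\in E}c_{ij}\big(2f_if_j-(f_i^2+f_j^2)\cos\ell_{ij}\big).
  \end{equation*}
  By~\eqref{e.F} and~\eqref{e.link}, $nm_i=\sum_jc_{ij}(1-\cos\ell_{ij})$. This
  gives~\eqref{e.Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Q}]
  The point $p_\tau(\one)$ is a positive multiple of the circumcenter of
  $\tau$. So (ii) says that $\one_{\sigma\tau}>0$ whenever $\dim\tau\leq n-2$.
  Together with (i) and~\eqref{e.F}, this shows that $F_\sigma(\one)>0$ whenever
  $\dim\sigma\leq n-2$.

  Fix a simplex $\sigma$ with $k=n-\dim\sigma\geq2$. Let $L$ be its link, let
  $G$ be the volume polynomial of $L$, and let $h=\one^\sigma$. Then $G(h)>0$.
  We show by induction on $k$ that the matrix $H=D^2G(h)$ has exactly one
  positive eigenvalue. Since $Hh=(k-1)\nabla G(h)$ and
  $\langle Hh,h\rangle=k(k-1)G(h)>0$, this is equivalent to the reversed
  Cauchy--Schwarz inequality
  \begin{equation}
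    \label{e.reverse}
    \langle Hf,f\rangle\leq\frac{k-1}{k}\,
    \frac{\langle\nabla G(h),f\rangle^2}{G(h)}
    \qquad\text{for all }f.
  \end{equation}
  The case $\sigma=\emptyset$ is the assertion of the theorem.

  If $k=2$, then $L$ is a circle of length at most $2\pi$. The claim follows
  from Lemma~\ref{l.Green} and Wirtinger's inequality.

  Let $k\geq3$. Then $h_i>0$ and $G_i(h)>0$ for all vertices $i$ of $L$. Apply
  Euler's identity to $D^2G$, and then~\eqref{e.reverse} to each $G_i$. Since
  $\langle\nabla G_i(h),f\rangle=(Hf)_i$, we obtain
  \begin{equation}
    \label{e.Bochner}
    \langle Hf,f\rangle=\frac1{k-2}\sum_ih_i\,D^2G_i(h)(f,f)
    \leq\sum_i\frac{(Hf)_i^2}{w_i},
    \qquad w_i=\frac{(k-1)G_i(h)}{h_i}.
  \end{equation}
  The operator $(Bf)_i=(Hf)_i/w_i$ is self-adjoint for the scalar product with
  weights $w_i$. By~\eqref{e.Bochner}, its eigenvalues satisfy
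  $\lambda\leq\lambda^2$, so none lies in $(0,1)$. From $Bh=h$ we get
  \begin{equation}
    \label{e.Perron}
    \sum_iw_if_i^2-\langle Hf,f\rangle
    =\sum_{ij}H_{ij}h_ih_j\Big(\frac{f_i}{h_i}-\frac{f_j}{h_j}\Big)^2,
  \end{equation}
  where the sum is over the edges of $L$. By Lemma~\ref{l.derivative}, $H_{ij}$
  has the sign of $G_{ij}(h)$. It is positive if $k\geq4$. If $k=3$, it is
  non-negative because $T$ is Delaunay. Hence $1$ is the only positive
  eigenvalue of $B$. It is simple if the edges with $H_{ij}>0$ connect all
  vertices of $L$. This is clear for $k\geq4$.

  Let $k=3$, and let $U$ be the vertex set of a connected component of this
  graph. Put $f=h$ on $U$ and $f=0$ elsewhere. Then $Bf=f$ by~\eqref{e.Perron},
  so equality holds in every term of~\eqref{e.Bochner}. Consider a vertex
  $j\notin U$. Then $(Hf)_j=0$, and hence $G_j(f)=0$. For the quadratic volume
  polynomial of the link of $j$, the vector $f^j$ is thus isotropic and
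  orthogonal to the positive vector $h^j$. This form has only one positive
  eigenvalue, so $f^j$ lies in its kernel. By~\eqref{e.Green} with $u=1$, the
  extension of $f^j$ to the link has integral zero. But $f^j\geq0$
  by~\eqref{e.link}. Hence $f^j=0$, which means that $j$ has no neighbor in
  $U$. As $L$ is connected, $U$ contains all vertices. This completes the
  induction.

  Finally, vertices and edges always satisfy (ii). For $n=3$, condition (i)
  says that $c_{ij}>0$. For $n=2$, the vector $\one^i$ is positive,
  so~\eqref{e.Green} on the link of $i$ gives $\sum_jF_{ij}(\one)>0$. Since all
  $F_{ij}(\one)\geq0$, it follows that $F_i(\one)>0$.
\end{proof}

\section{Counterexamples in dimensions three and higher}
\label{s.counter}

Neither condition of Theorem~\ref{t.Q} can be omitted.

\begin{theorem}
  \label{t.counter}
  For every $n\geq3$ there is a strictly Delaunay triangulated spherical
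  cone-metric on the $n$-sphere, with cone angles at most $2\pi$, for which $Q$
  does not have the Lichnerowicz property. For $n\geq4$ it can be chosen so
  that $F_\sigma(\one)>0$ for all simplices $\sigma$. Then the
  operator~\eqref{e.Laplace} has positive weights and $\lambda_1<n$.
\end{theorem}

The examples are sheared joins. Let $A_0\subset\R^2$ be the triangle
circumscribed about the unit circle which has one side on the line $y_1=-1$ and
the opposite vertex at $(32,0)$. For $d\geq2$ put
$A=A_0\times[-1,1]^{d-2}$. The outer unit normals $a_i$ of $A$ are the vertices
of a triangulation $T_A$ of $\Sph^{d-1}$, the normal fan of $A$. All support
numbers of $A$ equal $1$. What matters is that the centroid of $A$ is far from
the origin:
\begin{equation}
  \label{e.centroid}
  \frac1{\vol A}\int_Ay_1\,dy=10.
\end{equation}

Let $L$ be a sphere with a triangulated spherical cone-metric. Denote its
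vertices by $u_k$, its volume polynomial by $G$, and the Euclidean cone over it
by $C(L)$. Let $M$ be the unit sphere about the apex of $\R^d\times C(L)$.
Choose vectors $\beta_k\in\R^d$, and put
\begin{equation*}
  r_k=\sqrt{1+|\beta_k|^2},\qquad b_k=(\beta_k,u_k)/r_k\in M.
\end{equation*}
For simplices $\sigma$ of $T_A$ and $\rho$ of $L$, let $\sigma*\rho$ be the
simplex with vertices $(a_i,0)$, $i\in\sigma$, and $b_k$, $k\in\rho$. These
simplices form a triangulation $T$ of $M$. Indeed, their cones are the images
of the cones of the ordinary join under the homeomorphism
\begin{equation*}
  \Big(y,\sum t_ku_k\Big)\mapsto\Big(y+\sum t_k\beta_k,\sum t_ku_k\Big).
\end{equation*}
The space $M$ is a sphere of dimension $d+\dim L$, and its cone angles are
those of $C(L)$. For $h$ near $\one$, put
\begin{equation*}
  A(h)=\{y:\langle y,a_i\rangle\leq h_{a_i}\text{ for all }i\},
  \qquad
  x_k(y)=r_kh_{b_k}-\langle\beta_k,y\rangle.
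\end{equation*}
In Lemma~\ref{l.join} below we show that
\begin{equation}
  \label{e.Fubini}
  F(h)=\int_{A(h)}G(x(y))\,dy.
\end{equation}
We also need the volume polynomial of a circle made of three arcs of length
$\alpha$. By~\eqref{e.F} and~\eqref{e.link} it is
\begin{equation}
  \label{e.circle}
  \frac{(x_1+x_2+x_3)^2-\delta\,(x_1^2+x_2^2+x_3^2)}{2\sin\alpha},
  \qquad\delta=1+2\cos\alpha.
\end{equation}
The circle is shorter than $2\pi$ exactly if $\delta>0$.

\begin{proof}[Proof of Theorem~\ref{t.counter}]
  \emph{Dimension three.} Let $d=2$, and let $L$ be the circle just described
  with $\delta=1/10$. Take $\beta_1=(-1,0)$, $\beta_2=(1,0)$ and $\beta_3=0$.
  For $h=\one$ we have
  \begin{equation*}
    x(y)=(\sqrt2+y_1,\ \sqrt2-y_1,\ 1),
    \qquad s:=x_1+x_2+x_3=1+2\sqrt2.
  \end{equation*}

  We check the Delaunay condition using~\eqref{e.sign}. Let $y$ be the vertex
  of $A$ with normals $a_i,a_j$. The point of the tetrahedron $a_ia_jb_kb_l$ is
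  $p=(y,\eta)$, where $\eta$ is the point that $x(y)$ assigns to the arc $kl$
  of $L$. Across the triangle $a_ib_kb_l$, the strict condition says that $y$
  lies strictly inside the third half-plane of $A$, which is true. Across the
  triangle $a_ia_jb_k$ it says that $G_k(x(y))>0$, that is, $s>\delta x_k(y)$.
  This holds because $s>3.8$ and $x_k\leq\sqrt2+32<34$ on $A$.

  By~\eqref{e.centroid}, the mean of $y_1^2$ over $A$ is at least $100$. Since
  $s^2<15$,
  \begin{equation*}
    F(\one)=\frac1{2\sin\alpha}\int_A\Big(s^2-\frac{5+2y_1^2}{10}\Big)dy<0.
  \end{equation*}
  So $Q(\one)=12F(\one)<0$. Now define $g$ by $g_{a_i}=0$ and $g_{b_k}=1/r_k$.
  By~\eqref{e.Fubini}, $Q(g)=2G(1,1,1)\vol A>0$. The vector
  $f=g-\frac{Q(g,\one)}{Q(\one)}\one$ satisfies $Q(f,\one)=0$ and
  \begin{equation*}
    Q(f)=Q(g)-\frac{Q(g,\one)^2}{Q(\one)}>0.
  \end{equation*}

  \emph{Dimension $n\geq4$.} Let $d=n-2$. Let $L$ consist of four equilateral
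  spherical triangles, glued like the faces of a tetrahedron. Let $c$ be the
  cosine of their side length. Their angle $\alpha$ satisfies
  $\cos\alpha=c/(1+c)$, so $\delta=(1+3c)/(1+c)$. For $c=-1/3$ we get the round
  sphere, and for $c>-1/3$ the cone angles are less than $2\pi$. Take
  $\beta_1=\beta_2=(-1,0,\dots,0)$ and $\beta_3=\beta_4=(1,0,\dots,0)$. For
  $h=\one$,
  \begin{equation*}
    x(y)=\sqrt2\,(1,1,1,1)+y_1\,(1,1,-1,-1).
  \end{equation*}
  If $c=-1/3$, these are the support numbers of a regular tetrahedron which is
  translated by a linear function of $y$. The polytope with facet normals
  $(a_i,0)$, $b_k$ and support numbers $1$ is then a sheared product of $A$
  with a tetrahedron. It is simple, and its normal fan is $T$. Hence all
  $F_\sigma(\one)$ are positive. By continuity they remain positive for $c$
  slightly larger than $-1/3$. Fix such a $c$.

  Let $f$ be $1$ at $b_1$, $-1$ at $b_2$, and $0$ at all other vertices. An
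  isometry of $M$ exchanges $b_1$ with $b_2$ and fixes the other vertices.
  Hence $Q(f,\one)=0$. Let $\xi=(1,-1,0,0)$ be the corresponding function on
  the vertices of $L$. From~\eqref{e.link} and~\eqref{e.circle} we find
  \begin{equation*}
    G_1(\xi)=G_2(\xi)=c\gamma,\qquad G_3(\xi)=G_4(\xi)=-\gamma,
    \qquad\gamma=\frac{\delta}{(1-c^2)\sin\alpha}>0.
  \end{equation*}
  As $G$ is cubic, $D^2G(x)(\xi,\xi)=2\sum_kx_kG_k(\xi)$. This is linear in
  $x$, and all $r_k^2=2$. So~\eqref{e.Fubini} and~\eqref{e.centroid} give
  \begin{equation*}
    Q(f)=2\int_AD^2G(x(y))(\xi,\xi)\,dy
    =8\gamma\,\big(10(1+c)-\sqrt2\,(1-c)\big)\vol A>0.\qedhere
  \end{equation*}
\end{proof}

\begin{lemma}
  \label{l.join}
  Formula~\eqref{e.Fubini} holds for $h$ near $\one$.
\end{lemma}

\begin{proof}
  For a spherical simplex $\sigma$ with $k$ vertices put
  \begin{equation*}
    \Pi_\sigma(h)=\frac1{k!}\sum h_{\sigma_0\sigma_1}\cdots
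    h_{\sigma_{k-1}\sigma_k},
  \end{equation*}
  summed over all complete flags
  $\emptyset=\sigma_0\subset\dots\subset\sigma_k=\sigma$. By~\eqref{e.F}, a
  volume polynomial is the sum of the $\Pi_\sigma$ over all maximal simplices.
  So it suffices to show, for each maximal simplex $\rho$ of $L$, that
  \begin{equation}
    \label{e.onecone}
    \sum_\sigma\Pi_{\sigma*\rho}(h)=\int_{A(h)}\Pi_\rho(x(y))\,dy,
  \end{equation}
  where $\sigma$ runs over the maximal simplices of $T_A$. Both sides are real
  analytic in the $h_{b_k}$, the $\beta_k$, and the Gram matrix of the $u_k$,
  $k\in\rho$. These parameters range over a connected set. It is therefore
  enough to prove~\eqref{e.onecone} near the configuration in which $h=\one$,
  all $\beta_k=0$, and the $u_k$ are orthonormal.

  For a simplex $\tau$, let $K_\tau(h)$ be the part of $\cone\tau$ on which
  $\langle\cdot,v_i\rangle\leq h_i$ for all $i\in\tau$. In the special
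  configuration, $K_{\sigma*\rho}$ is the product of a kite and a cube. It is a
  combinatorial cube whose vertices are the points $p_\tau$,
  $\tau\subset\sigma*\rho$. Since it is simple, the same is true nearby. Cut it
  into pyramids with apex $p_\emptyset$, cut their bases into pyramids with
  apices $p_i$, and so on. One obtains an orthoscheme for each flag, with legs
  $h_{\sigma_0\sigma_1},\dots,h_{\sigma_{k-1}\sigma_k}$. Hence
  $\Pi_{\sigma*\rho}=\vol K_{\sigma*\rho}$. In the same way,
  $\Pi_\rho(x(y))=\vol K_\rho(x(y))$ for $y\in A(h)$.

  The cones over the simplices $\sigma*\rho$ tile $\R^d\times\cone\rho$. For
  $i\notin\sigma$, the inequality $\langle y,a_i\rangle<h_{a_i}$ holds on
  $K_{\sigma*\rho}$ in the special configuration, and hence also nearby. So the
  polytopes $K_{\sigma*\rho}$ tile the set of all $(y,\eta)$ with $y\in A(h)$
  and $\eta\in K_\rho(x(y))$. Now~\eqref{e.onecone} is Fubini's theorem.
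\end{proof}

\section{The Laplace operator of the intrinsic Voronoi diagram}
\label{s.Voronoi}

We now define weights that depend only on the metric and on the set $V$. For
piecewise flat surfaces, the method of obtaining positive weights from the
intrinsic Delaunay tessellation is due to Bobenko and Springborn~\cite{BS}. We
work with the dual Voronoi diagram, which exists in any dimension. The spectral
gap will come from the second variation of the Brunn--Minkowski inequality.
This technique goes back to Hilbert; for polytopes in Euclidean space
see~\cite{IzmCdV}.

In this section $M$ is any compact Alexandrov space of dimension $n\geq2$ and
curvature at least $1$. Besides our cone-manifolds, this includes closed
Riemannian manifolds with sectional curvature at least~$1$.

\begin{definition}
  \label{d.Voronoi}
  Let $V=\{v_i\}\subset M$ be a finite set such that $\dist(\cdot,V)<\pi/2$
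  everywhere, and let $d_i=\dist(\cdot,v_i)$. Let $C_i$ be the Voronoi cell of
  $v_i$, with ties broken by the smallest index. Put
  \begin{equation*}
    d\mu=\frac{d\!\vol}{\cos^{n+1}\dist(\cdot,V)},
    \qquad
    g_{ij}(\varepsilon)=\mu\big\{x\in C_i:\cos d_j(x)>e^{-\varepsilon}\cos d_i(x)\big\}.
  \end{equation*}
  The \emph{Voronoi weights} are
  \begin{equation*}
    m_i^*=\mu(C_i),\qquad
    c_{ij}^*=\limsup_{\varepsilon\searrow0}
    \frac{g_{ij}(\varepsilon)+g_{ji}(\varepsilon)}{2\varepsilon}\quad(i\neq j).
  \end{equation*}
\end{definition}

The vertex set of any spherical triangulation satisfies the condition on $V$.

To interpret the weights, let $X=C(M)$ be the Euclidean cone over $M$, and write
its points as $tx$ with $t\geq0$ and $x\in M$. For positive $h\in\R^V$ put
\begin{equation*}
  \varphi_i(tx)=t\cos d_i(x),\qquad
  P(h)=\{z\in X:\varphi_i(z)\leq h_i\text{ for all }i\}.
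\end{equation*}
The set $P(h)$ is compact. If $M=\Sph^n$, it is the polytope with support
numbers $h_i$. Let $\Phi_i=P(\one)\cap\{\varphi_i=1\}$. Radial projection maps
$\Phi_i$ onto the set of points of $M$ for which $v_i$ is a nearest point of $V$.

\begin{proposition}
  \label{p.weights}
  Let $M$ be a spherical cone-manifold with cone angles at most $2\pi$. Then
  the functions $\varphi_i$ are piecewise linear, and
  \begin{equation*}
    m_i^*=\vol_n\Phi_i,\qquad
    c_{ij}^*=\int_{\Phi_i\cap\Phi_j}\frac{d\!\vol_{n-1}}{\sin\ell},
  \end{equation*}
  where $\ell\in(0,\pi)$ is the piecewise constant angle between
  $\nabla\varphi_i$ and $\nabla\varphi_j$. In particular, $c^*_{ij}$ is finite,
  and it is positive exactly if the two Voronoi cells share an
  $(n-1)$-dimensional face.
\end{proposition}

\begin{proof}
  Let $x$ be an interior point of an $n$-simplex $\rho$. The interior of a
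  shortest path from $x$ to $v_i$ avoids the singular set, because the tangent
  cones along it are all isometric~\cite{PetPar}. The number of simplices it
  crosses is uniformly bounded~\cite[Ch.~I.7]{BH}. Developing the path into
  $\Sph^n$ shows that $\cos d_i(x)=\langle x,v\rangle$, where $v$ belongs to a
  finite set of unit vectors in $\R^\rho$. So $\varphi_i$ is piecewise linear
  with unit gradients. The radial projection from the tangent plane at $v$ has
  Jacobian $\cos^{n+1}d_i$. Hence $\mu$ corresponds to $\vol_n$ on $\Phi_i$.

  At a non-singular point of $\Phi_i\cap\Phi_j$, a linear piece of $\varphi_i$
  and a linear piece of $\varphi_j$ have different gradients. Otherwise two
  shortest paths of equal length and equal initial direction would end at $v_i$
  and at $v_j$. Therefore $\dim(\Phi_i\cap\Phi_j)\leq n-1$, and the formula for
  $m_i^*$ follows.

  The singular set meets $\Phi_i$ in dimension at most $n-2$. So a generic point
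  of an $(n-1)$-dimensional piece of $\Phi_i\cap\Phi_j$ is non-singular. At most
  two linear functions with unit gradient equal $1$ on an affine subspace of
  codimension two. Hence near such a point $\varphi_i$ and $\varphi_j$ are
  linear, and all other $\varphi_k$ are less than $1$. The gradient of
  $\varphi_j$ along $\Phi_i$ has length $\sin\ell$. Since $\Phi_i$ is a finite
  union of polytopes,
  \begin{equation*}
    g_{ij}(\varepsilon)
    =\vol_n\big(\Phi_i\cap\{\varphi_j>e^{-\varepsilon}\}\big)
    =\varepsilon\int_{\Phi_i\cap\Phi_j}\frac{d\!\vol_{n-1}}{\sin\ell}
    +O(\varepsilon^2).
  \end{equation*}
  The same holds for $g_{ji}$.
\end{proof}

For a strictly Delaunay triangulation of the round sphere, the Voronoi weights
are thus the weights in~\eqref{e.Q}. The next theorem shows that in the examples
of Section~\ref{s.counter} they are not.

\begin{theorem}
  \label{t.Voronoi}
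  Let $M$ and $V$ be as in Definition~\ref{d.Voronoi}. If $\sum_im_i^*f_i=0$,
  then
  \begin{equation*}
    \sum_{i<j}c_{ij}^*(f_i-f_j)^2\ \geq\ n\sum_im_i^*f_i^2.
  \end{equation*}
  In particular, on a spherical cone-manifold with cone angles at most $2\pi$,
  the operator~\eqref{e.Laplace} with the Voronoi weights has
  $\lambda_1\geq n$. On $\Sph^n$ one has $\lambda_1=n$ for every such set $V$.
\end{theorem}

We need one more known result. Petrunin~\cite{Pet} proved that an
$N$-dimensional Alexandrov space of non-negative curvature satisfies $CD(0,N)$.
By Sturm~\cite{St}, this implies the following.

\begin{brunn}
  Let $K_0,K_1$ be compact sets of positive volume in an $N$-dimensional
  Alexandrov space of non-negative curvature. Let $K$ be the set of all
  midpoints of shortest paths from a point of $K_0$ to a point of $K_1$. Then
  \begin{equation*}
    (\vol K)^{1/N}\geq\tfrac12(\vol K_0)^{1/N}+\tfrac12(\vol K_1)^{1/N}.
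  \end{equation*}
\end{brunn}

\begin{proof}[Proof of Theorem~\ref{t.Voronoi}]
  Pairs with $f_i=f_j$ do not contribute, and we may assume that $c^*_{ij}$ is
  finite for all other pairs. Put $N=n+1$. The cone $X$ is an $N$-dimensional
  Alexandrov space of non-negative curvature~\cite{BGP}. So if $z$ is a midpoint
  of $z_0$ and $z_1$, then for all $w\in X$
  \begin{equation*}
    \dist(z,w)^2\geq\tfrac12\dist(z_0,w)^2+\tfrac12\dist(z_1,w)^2
    -\tfrac14\dist(z_0,z_1)^2.
  \end{equation*}
  For $w=Rv_i$ we have $\dist(z,w)^2=|z|^2-2R\varphi_i(z)+R^2$. Letting
  $R\to\infty$ gives
  $\varphi_i(z)\leq\frac12(\varphi_i(z_0)+\varphi_i(z_1))$. Hence $P(\one)$
  contains all midpoints between $P(\one+tf)$ and $P(\one-tf)$. With
  $v(t)=\vol P(\one+tf)$, we conclude that for small $t$
  \begin{equation}
    \label{e.BM}
    v(t)^{1/N}+v(-t)^{1/N}\leq2\,v(0)^{1/N}.
  \end{equation}

  Next we expand $v(t)$. Let $h=\one+tf$. For $x\in C_i$ put
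  $s_j(x)=\log(\cos d_i/\cos d_j)\geq0$, with $s_j=\infty$ where
  $d_j\geq\pi/2$. Integration in polar coordinates gives
  \begin{equation*}
    v(t)=\frac1N\sum_i\int_{C_i}\min_j\big(h_je^{s_j}\big)^Nd\mu.
  \end{equation*}
  Let $\delta_{ij}=\log(h_i/h_j)$. On $C_i$ the integrand equals
  $h_i^N\exp\big(-N\max_j(\delta_{ij}-s_j)_+\big)$. This is at most $h_i^N$ and
  at least $h_i^N\big(1-N\sum_j(\delta_{ij}-s_j)_+\big)$. Therefore
  \begin{equation*}
    v(t)=\frac1N\sum_im_i^*h_i^N-R(t),\qquad
    0\leq R(t)\leq\sum_{h_i>h_j}h_i^N
    \int_0^{\delta_{ij}}g_{ij}(\varepsilon)\,d\varepsilon.
  \end{equation*}
  Let $t>0$. A pair with $f_i>f_j$ contributes an integral of $g_{ij}$ to the
  bound for $R(t)$, and an integral of $g_{ji}$ to the bound for $R(-t)$. In both
  cases the upper limit is $t(f_i-f_j)+O(t^2)$. By the definition of $c^*_{ij}$,
  \begin{equation*}
    R(t)+R(-t)\leq t^2\sum_{i<j}c_{ij}^*(f_i-f_j)^2+o(t^2).
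  \end{equation*}
  Since $\sum_im_i^*f_i=0$, we also have
  \begin{equation*}
    v(\pm t)=v(0)+\frac n2\,t^2\sum_im_i^*f_i^2-R(\pm t)+O(t^3).
  \end{equation*}
  In particular $v(\pm t)=v(0)+O(t^2)$. So~\eqref{e.BM} implies
  $v(t)+v(-t)-2v(0)\leq O(t^4)$. Dividing by $t^2$ and letting $t\to0$ proves
  the inequality.

  If $M=\Sph^n$, let $\ell_{ij}=\dist(v_i,v_j)$. The polytope $\Phi_i$ has
  facets of volume $c_{ij}^*\sin\ell_{ij}$. They lie at distance
  $\tan(\ell_{ij}/2)$ from $v_i$, and their outer normals are
  $(v_j-v_i\cos\ell_{ij})/\sin\ell_{ij}$. The normals weighted by the volumes
  sum to zero. Hence
  \begin{equation*}
    \sum_jc_{ij}^*(v_i-v_j)=\sum_jc_{ij}^*(1-\cos\ell_{ij})\,v_i=n\,m_i^*v_i.
  \end{equation*}
  So the coordinate functions are eigenfunctions with eigenvalue $n$.
\end{proof}

\end{document}
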